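\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Hb{\overline{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title{A short proof of the odd multiplicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larson, Novik and Stapledon determined, up to a constant, the determinant of the middle Poincar\'e pairing attached to an odd-dimensional connected oriented simplicial homology manifold. We give a short proof of their theorem, valid over every field, by showing that this pairing is Witt equivalent to a diagonal form with one entry for each facet. The proof also identifies the constant as an explicit sign. Separately, we shorten the proofs of their theorems on Hodge--Riemann forms and on the strong Lefschetz property.
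\end{abstract}

\maketitle

\section{Introduction}

The odd multiplicity conjecture of Papadakis and Petrotou \cite[Conjecture 5.4]{PP23} was settled by Larson, Novik and Stapledon \cite{LNS}, as a consequence of a product formula for a determinant. The purpose of this paper is to read that formula off a diagonal matrix. We begin with the notation needed to state it.

Fix a field $k$ and an integer $d\ge 2$. Let $\Delta$ be a connected simplicial $k$-homology manifold of dimension $d-1$ on the vertex set $V=\{1,\dotsc,n\}$. Thus each nonempty face $G$ has a link with the $k$-homology of a $(d-|G|-1)$-sphere. We fix an orientation, that is, signs $\epsilon_F=\pm1$ such that $\sum_F\epsilon_FF$ is a cycle over $k$, where $F$ runs over the facets, each with its vertices in increasing order.

Let $(a_{i,j})$ be a $d\times n$ matrix of indeterminates, let $K=k(a_{i,j})$, and put $\theta_i=\sum_ja_{i,j}x_j$. For $G\subset V$ with $|G|\le d$, write $[G]$ for the minor of $(a_{i,j})$ on the first $|G|$ rows and the columns in $G$. The generic artinian reduction of the Stanley--Reisner ring $K[\Delta]$ is $H(\Delta)=K[\Delta]/(\theta_1,\dotsc,\theta_d)$. Its \emph{degree map} is the isomorphism $\deg\colon H^d(\Delta)\to K$ characterized by
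\begin{equation}\label{eq:deg}
\deg(x_F)=\frac{\epsilon_F}{[F]}\quad\text{for every facet }F,\qquad\text{where } x_F=\prod_{j\in F}x_j;
\end{equation}
see \cite{Brion} or \cite[Lemma 2.2]{KX}. Dividing each $H^q(\Delta)$ by the elements that pair to zero with $H^{d-q}(\Delta)$ gives the Gorenstein quotient $\Hb(\Delta)$. When $d=2m$, the form $(y,z)\mapsto\deg(yz)$ on $\Hb^m(\Delta)$ is nondegenerate, and so it has a determinant $D_m\in K^\times/(K^\times)^2$.

\begin{theorem}\label{thm:main}
Suppose that $\Delta$ is a connected oriented simplicial $k$-homology manifold of dimension $2m-1$ with $f$ facets, and let $p=\dim\Hb^m(\Delta)$. In $K^\times/(K^\times)^2$ we have
\[
D_m=(-1)^{mf+(f-p)/2}\prod_{F\text{ facet of }\Delta}\epsilon_F[F].
\]
\end{theorem}

This is \cite[Theorem 1.1]{LNS}, except that there the sign is an undetermined element of $k^\times/(k^\times)^2$. The case of polygons is \cite[Proposition 5.1]{PP23}. The minors $[F]$ are irreducible and pairwise non-proportional, so we obtain the following statement, which for simplicial spheres is the odd multiplicity conjecture.

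\begin{corollary}\label{cor:odd}
In the setting of Theorem~\ref{thm:main}, a $d$-element set $F\subset V$ is a facet if and only if the order of vanishing $\ord_{[F]}(D_m)$ is odd.
\end{corollary}

The only earlier proof that we know, the one in \cite{LNS}, finds the order of $D_m$ along each irreducible hypersurface. It specializes the $\theta_i$, uses the Novik--Swartz theorem \cite{NS} to see that $\dim\Hb^m$ does not drop, and treats the facets by stellar subdivision and a computation for the boundary of a simplex. Our proof of Theorem~\ref{thm:main} needs none of these steps. We evaluate polynomials at one point for each facet, which turns the pairing into a diagonal form. The polynomials of degree $m$ give a subspace that contains its own orthogonal complement, so $D_m$ is, up to sign, the product of the diagonal entries. Beyond the definitions above, the only input is the classical fact that homology spheres have Gorenstein Stanley--Reisner rings.

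The ingredients have precedents. The expression for the degree as a sum over facets is a version of formulas of Lee \cite{Lee}, Brion \cite{Brion}, and Karu and Xiao \cite{KX}, and it is also used in \cite{LNS}. Khovanskii \cite{Kho}, following Petrovskii and Oleinik, used polynomials of low degree as an isotropic subspace of a diagonal form in order to bound signatures. The local step in Proposition~\ref{prop:key} is a form of the Cayley--Bacharach property of Gorenstein sets of points \cite{DGO}, and duality for a manifold is deduced from duality for its vertex stars in \cite{NS,AY}. What appears to be new is the inclusion in Proposition~\ref{prop:key} for manifolds, and its use to compute $D_m$.

\medskip

We also reprove the two companion theorems of \cite{LNS}, in which $d$ may be odd. They require the following hypothesis.
\begin{itemize}
\item[$(*)$] Either $\Char k=2$, or $\Char k=0$ and there is no $2$-torsion in the integral homology of $\Delta$ or of any of its links.
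\end{itemize}
Put $\ell=x_1+\dotsb+x_n$. For $0\le q\le d/2$, let $D_q$ be the determinant of the \emph{Hodge--Riemann form} $(y,z)\mapsto\deg(\ell^{d-2q}yz)$ on $\Hb^q(\Delta)$.

\begin{theorem}[{\cite[Theorem 1.3]{LNS}}]\label{thm:HR}
Assume $(*)$, and let $0\le q\le d/2$. Then $D_q\ne0$, and a $d$-element set $F\subset V$ is a facet if and only if $\ord_{[F]}(D_q)$ is odd.
\end{theorem}

For a non-face $F$ with $d$ elements, substitute $a_{1,j}=0$ for all $j\in F$. This kills $[F]$ and turns $\theta_1$ into a form $\theta_1^F$. It kills the minor of no facet, so $\theta_1^F,\theta_2,\dotsc,\theta_d$ is a linear system of parameters (l.s.o.p.). We write $H_F(\Delta)$, $\deg_F$, and $\Hb_F(\Delta)$ for the resulting artinian reduction, degree map, and Gorenstein quotient. The isomorphism $\deg_F$ is normalized by making the same substitution in \eqref{eq:deg}.

\begin{theorem}[{\cite[Theorem 1.4]{LNS}}]\label{thm:SL}
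Assume $(*)$, let $0\le q\le d/2$, and let $F$ be a non-face with $d$ elements. Then multiplication by $\ell^{d-2q}$ is an isomorphism $\Hb^q_F(\Delta)\to\Hb^{d-q}_F(\Delta)$.
\end{theorem}

As in \cite{LNS}, the proof rests on the characteristic $2$ method of Papadakis and Petrotou \cite{PP20} and Karu and Xiao \cite{KX}. We apply it directly to $\Delta$, without passing through a suspension or the weak Lefschetz property.

Sections~\ref{sec:deg} and~\ref{sec:middle} contain the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:char2} treats Theorem~\ref{thm:SL} in characteristic $2$, and Section~\ref{sec:rest} completes the proofs of Theorems~\ref{thm:HR} and~\ref{thm:SL}. We close with a remark and an example in Section~\ref{sec:discussion}.

Throughout, $S=K[x_1,\dotsc,x_n]$, and $S_q$ is its degree $q$ part, which is zero for $q<0$. We use the same symbol for a polynomial and its images in quotients of $S$. The \emph{support} of a monomial is the set of vertices whose variables divide it.

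\section{Degree maps}\label{sec:deg}

We first write the degree map as a weighted sum of evaluations. For a facet $F=\{j_1<\dotsb<j_d\}$, let $\xi_F\in K^n$ be the unique point whose coordinates outside $F$ vanish and which satisfies
\[
\theta_1(\xi_F)=\dotsb=\theta_{d-1}(\xi_F)=0,\qquad\theta_d(\xi_F)=1.
\]
By Cramer's rule, $x_{j_i}(\xi_F)=(-1)^{d-i}[F\smallsetminus j_i]/[F]\ne0$. Hence $x_F(\xi_F)\neq 0$, while $x_F(\xi_{F'})=0$ for every other facet $F'$. Define the weight
\begin{equation}\label{eq:weight}
w_F=\frac{\deg(x_F)}{x_F(\xi_F)}=(-1)^{\binom d2}\,\frac{\epsilon_F[F]^{d-1}}{\prod_{j\in F}[F\smallsetminus j]}.
\end{equation}

\begin{lemma}\label{lem:sum}
For $g\in S_d$ we have $\deg(g)=\sum_Fw_F\,g(\xi_F)$, where $F$ runs over the facets.
\end{lemma}

\begin{proof}
Both sides factor through $K[\Delta]/(\theta_1,\dotsc,\theta_{d-1})$, and they agree on the facet monomials $x_F$ by the choice of $w_F$. It remains to see that these monomials span this ring in degree $d$. Let $u$ be a monomial of degree $d$ with support $G$, and suppose that $x_j^2$ divides $u$. Then $|G|\le d-1$ and $[G]\neq0$, so some linear combination of $\theta_1,\dotsc,\theta_{d-1}$ has the form $x_j-\sum_{v\notin G}c_vx_v$. Substituting for one factor $x_j$ writes $u$ as a combination of monomials with larger support. Repeating this, we arrive at squarefree monomials, and each of these is a facet monomial or zero.
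\end{proof}

We next record Poincar\'e duality for the closed star $\Star(v)$ of a vertex $v$. If $L$ is a $k$-homology sphere of dimension $e-1$, then $K[L]$ is Gorenstein and its $h$-polynomial has degree $e$; see \cite[Theorem II.5.1]{Stanley} or \cite[Section 5.6]{BH}.

\begin{lemma}\label{lem:star}
Let $v\in V$ and $h\in S_r$. If $\deg(x_vgh)=0$ for all $g\in S_{d-1-r}$, then $h$ lies in the ideal $(\theta_1,\dotsc,\theta_d)$ of $K[\Star(v)]$.
\end{lemma}

\begin{proof}
The link $L$ of $v$ is a $k$-homology sphere of dimension $d-2$, and $K[\Star(v)]=K[L][x_v]$. So $A=K[\Star(v)]/(\theta_1,\dotsc,\theta_d)$ is an artinian Gorenstein algebra with top degree $d-1$. That is, $\dim A^{d-1}=1$ and the multiplication $A^r\times A^{d-1-r}\to A^{d-1}$ is a perfect pairing. Since $x_v$ annihilates the kernel of $K[\Delta]\to K[\Star(v)]$, the functional $y\mapsto\deg(x_vy)$ is well defined on $A^{d-1}$, and it is nonzero by \eqref{eq:deg}. The hypothesis therefore says that $h=0$ in $A$.
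\end{proof}

\section{The middle degree case}\label{sec:middle}

In this section $d=2m$. Let $E$ be the algebra of $K$-valued functions on the set of facets, with the nondegenerate diagonal form
\[
\langle b,c\rangle=\sum_Fw_F\,b(F)\,c(F).
\]
Let $\rho\colon S\to E$ be the algebra homomorphism given by $\rho(g)(F)=g(\xi_F)$, and set $E_q=\rho(S_q)$. Since $\rho(\theta_d)=1$, we have $E_q\subset E_{q+1}$. Since $\rho(x_F)$ is nonzero exactly at $F$, we have $E_d=E$. Lemma~\ref{lem:sum} says that
\begin{equation}\label{eq:pairing}
\deg(gh)=\langle\rho(g),\rho(h)\rangle\qquad\text{for }g\in S_q,\ h\in S_{d-q}.
\end{equation}

\begin{proposition}\label{prop:key}
We have $E_m^\perp\subset E_m$.
\end{proposition}

\begin{proof}
Let $c\in E_m^\perp$. Because $c=\rho(\theta_d)\,c=\sum_va_{d,v}\,\rho(x_v)\,c$, it is enough to show that $\rho(x_v)\,c\in E_m$ for each vertex $v$. Choose $h\in S_r$, with $r\ge0$ as small as possible, such that $\rho(h)$ and $c$ agree on all facets containing $v$. Such an $h$ exists because $E_d=E$. Then $\rho(x_v)\,c=\rho(x_vh)\in E_{r+1}$, so we are done if $r<m$.

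Suppose that $r\ge m$. For every $g\in S_{d-1-r}$, the function $\rho(x_vg)$ lies in $E_{d-r}\subset E_m$ and vanishes on the facets not containing $v$. Hence
\[
\deg(x_vgh)=\langle\rho(x_vg),\rho(h)\rangle=\langle\rho(x_vg),c\rangle=0.
\]
By Lemma~\ref{lem:star}, $h=\theta_1h_1+\dotsb+\theta_dh_d$ in $K[\Star(v)]$ for some $h_i\in S_{r-1}$. We may evaluate this identity at $\xi_F$ for any facet $F$ containing $v$, and we get $c(F)=h_d(\xi_F)$. This contradicts the minimality of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By definition, $\Hb^m(\Delta)$ is the quotient of $S_m$ by the radical of the form $\deg(gh)$. So \eqref{eq:pairing} and Proposition~\ref{prop:key} show that $\rho$ induces an isometry $\Hb^m(\Delta)\cong E_m/E_m^\perp$. If $s=\dim E_m^\perp$, then $\dim E_m=f-s$, and so $p=f-2s$.

Extend a basis of $E_m^\perp$ to a basis of $E_m$, and then to a basis of $E$. The Gram matrix of $E$ becomes
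\[
\begin{pmatrix}0&0&P\\0&M&*\\P^{T}&*&*\end{pmatrix},
\]
where $P$ is $s\times s$ and $M$ is a Gram matrix of $\Hb^m(\Delta)$. Its determinant is $(-1)^s(\det P)^2\det M$. Comparing with the diagonal basis gives
\[
D_m=(-1)^s\prod_Fw_F\quad\text{in }K^\times/(K^\times)^2.
\]
Now substitute \eqref{eq:weight}. Each face with $d-1$ vertices lies in exactly two facets, so the product of the denominators is a square. As $d-1$ is odd and $\binom d2\equiv m\pmod 2$, what remains is $(-1)^{s+mf}\prod_F\epsilon_F[F]$.
\end{proof}

\section{Strong Lefschetz in characteristic 2}\label{sec:char2}

In this section $\Char k=2$, and $F$ is a non-face with $d$ elements. We use nothing about $\Delta$ except the existence of $\deg_F$, so the argument also covers connected pseudomanifolds, as does the one in \cite[Section 6]{LNS}.

For a monomial $u$, let $\sqrt u$ be its square root if $u$ is a square, and $0$ otherwise. Let $\Phi\colon S_{2d}\to K$ be the $K$-linear map that sends each monomial $u$ to $\deg_F(\sqrt u)^2$. Since squaring is additive,
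\begin{equation}\label{eq:frob}
\Phi(h^2u)=\deg_F(h\sqrt u)^2
\end{equation}
whenever $h$ is homogeneous, $u$ is a monomial, and $h^2u\in S_{2d}$.

The identity \eqref{eq:PR} below is the Parseval--Rayleigh identity; see \cite{APPS} and \cite[Theorem 1.1]{KLS}. Its proof is an elementary instance of the approach through Frobenius in \cite{AKOPP,Poc}.

\begin{lemma}\label{lem:PR}
Suppose that the coefficients of $g\in S_d$ are squares in $K$ and that $\deg_F(g)=0$. Then $\Phi(tg)=0$ for every monomial $t$ of degree $d$ whose support is not contained in $F$.
\end{lemma}

\begin{proof}
Let $\Theta=\theta_1^F\theta_2\dotsm\theta_d$. We claim that
\begin{equation}\label{eq:PR}
\deg_F(h)=\Phi(\Theta h)\qquad\text{for all }h\in S_d.
\end{equation}
The map $\Phi$ kills monomials whose support is a non-face, and by \eqref{eq:frob} it kills multiples of the square of any factor of $\Theta$. So the right side of \eqref{eq:PR} factors through the one-dimensional space $H^d_F(\Delta)$, and it suffices to take $h=x_G$ for a facet $G$. The only monomial of degree $d$ whose product with $x_G$ is a square is $x_G$ itself. Its coefficient in $\Theta$ is a permanent, which in characteristic $2$ equals the determinant $1/\deg_F(x_G)$. Thus $\Phi(\Theta x_G)=\deg_F(x_G)$, as claimed.

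Expanding $\Theta$ in \eqref{eq:PR} gives
\[
0=\deg_F(g)=\sum_{j_1\notin F}\ \sum_{j_2,\dotsc,j_d}a_{1,j_1}\dotsm a_{d,j_d}\,\Phi(x_{j_1}\dotsm x_{j_d}\,g).
\]
All the values of $\Phi$ in this sum are squares. Distinct squarefree monomials in the $a_{i,j}$ are linearly independent over the subfield of squares of $K$, so all these values vanish.
\end{proof}

Halving the exponent of $\ell$, as we do next, is a known step for the generic reduction; see \cite[Section 4]{AKOPP}. The additional point is that a power of $\ell$ accounts for the monomials that Lemma~\ref{lem:PR} misses.

\begin{proof}[Proof of Theorem~\ref{thm:SL} when $\Char k=2$]
The source and target are dual, so it suffices to prove injectivity. Suppose that $0\ne z\in\Hb^q_F(\Delta)$ is killed by $\ell^{d-2q}$, and let $r$ be minimal with $\ell^rz=0$. Write $r=2s+e$ with $e\in\{0,1\}$, and let $y$ be a polynomial of degree $j=q+s$ representing $\ell^sz$. Then $2j+e\le d$ and $s<r$, and in $\Hb_F(\Delta)$ we have
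\[
y\ne0,\qquad\ell^ey^2=0,\qquad\ell^{d-j}y=0.
\]

Let $u$ be a monomial of degree $d-j$ whose support is not contained in $F$. Factor it as $u=u_1u_2u_3$, with monomial factors of degrees $j$, $e$, and $d-2j-e$. Apply Lemma~\ref{lem:PR} to $g=\ell^ey^2u_3$ and $t=u_1^2u_2u_3$. The only square monomial in $\ell^eu_2$ is $u_2^2$, so \eqref{eq:frob} gives
\[
0=\Phi\bigl((yu_1u_3)^2\,\ell^eu_2\bigr)=\deg_F(yu)^2.
\]

The forms $\ell,\theta_2,\dotsc,\theta_d$ and the variables $x_v$ with $v\notin F$ make up a basis of $S_1$. Hence $H_F^{d-j}(\Delta)$ is spanned by $\ell^{d-j}$ and the monomials $u$ just considered. All of these pair to zero with $y$, so $y=0$ in $\Hb_F(\Delta)$, a contradiction.
\end{proof}

\section{Proofs of the remaining theorems}\label{sec:rest}

We now assume $(*)$ and fix $0\le q\le d/2$. The specialization and the stellar subdivision in this section are those of \cite[Section 7]{LNS}, in condensed form. Here, and only here, we need the following theorem of Novik and Swartz.

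\begin{proposition}[{\cite[Theorems 1.3 and 1.4]{NS}}]\label{prop:NS}
Let $\Delta$ be a connected oriented $k$-homology manifold with $h$-numbers $h_i$ and reduced Betti numbers $\beta_i$ over $k$. For any l.s.o.p.\ of $K[\Delta]$ and any $q<d$, the degree $q$ part of the Gorenstein quotient of the artinian reduction has dimension $h_q+\binom dq\sum_{i=0}^{q-1}(-1)^{q-i}\beta_i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:SL}, and of Theorem~\ref{thm:HR} for non-faces]
Let $F$ be a non-face with $d$ elements. By $(*)$ and the universal coefficient theorem, $\Delta$ is an $\F_2$-homology manifold with the same Betti numbers over $\F_2$ as over $k$. Choose monomials $y_1,\dotsc,y_p$ that form a basis of $\Hb^q_F(\Delta)$ for the ground field $\F_2$. By Proposition~\ref{prop:NS}, both $\Hb^q_F(\Delta)$ and $\Hb^q(\Delta)$ have dimension $p$ for the ground field $k$.

Let $R$ be obtained from $\Z[a_{i,j}]$ by inverting the minors of the facets. Repeat the substitution in the proof of Lemma~\ref{lem:sum}, now using all $d$ forms $\theta_i$ to solve for the variables of a facet containing $G$. This writes each monomial of degree $d$ as an $R$-linear combination of facet monomials in $R[\Delta]/(\theta_1,\dotsc,\theta_d)$. Consequently
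\[
\det\bigl(\deg(\ell^{d-2q}y_iy_j)\bigr)_{i,j}=P/Q,
\]
where $P\in\Z[a_{i,j}]$ and $Q$ is a product of minors of facets. The same $P$ and $Q$ serve over $k$ and over $\F_2$, and setting $a_{1,j}=0$ for $j\in F$ gives the corresponding determinant for $\deg_F$.

By Section~\ref{sec:char2}, the determinant for $\deg_F$ is nonzero over $\F_2$. So $P$ has a term with odd coefficient that involves no $a_{1,j}$ with $j\in F$. This term survives in $k$. Over $k$, therefore, both determinants are nonzero, the $y_i$ form a basis of both spaces, and both Hodge--Riemann forms are nondegenerate. This proves Theorem~\ref{thm:SL}. The same term shows that $[F]$ does not divide $P$ in $k[a_{i,j}]$, so $\ord_{[F]}(D_q)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HR} for facets]
Let $F$ be a facet. By Lemma~\ref{lem:sum} and \eqref{eq:weight},
\[
\deg(\ell^d)=\sum_{G\text{ facet}}\frac{c_G}{[G]},\qquad c_G=\pm\frac{\bigl(\sum_{j\in G}\pm[G\smallsetminus j]\bigr)^d}{\prod_{j\in G}[G\smallsetminus j]}.
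\]
Each $c_G$ is nonzero, because distinct minors have no monomial in common. It does not involve the last row of $(a_{i,j})$, so $\ord_{[F]}(c_G)=0$. Hence
\begin{equation}\label{eq:q0}
\ord_{[F]}\deg(\ell^d)=-1,
\end{equation}
which settles the case $q=0$.

Let $q>0$. Adjoin a vertex $n+1$, and enlarge $K$ and $S$ accordingly. Let $\Sigma$ be the boundary of the simplex $F\cup\{n+1\}$, oriented so that $F$ has sign $-\epsilon_F$. The oriented facets of $\Delta$ and $\Sigma$ other than $F$ form the stellar subdivision $\Delta'$ of $\Delta$ at $F$. Each link in $\Delta'$ is a sphere or is homeomorphic to a link in $\Delta$, so $\Delta'$ satisfies our hypotheses. The two terms indexed by $F$ in Lemma~\ref{lem:sum} cancel, and so
\[
\deg_{\Delta'}=\deg_\Delta+\deg_\Sigma\quad\text{on }S_d.
\]

The space $H^1(\Sigma)$ is one-dimensional. In it, $x_{n+1}$ and $\ell$ are nonzero, by \eqref{eq:deg} and \eqref{eq:q0} for $\Sigma$. Thus $\Hb^i(\Sigma)$ is spanned by $x_{n+1}^i$ and also by $\ell^i$, and $D_q(\Sigma)=\deg_\Sigma(\ell^d)$ has odd order along $[F]$. Since $x_{n+1}$ maps to zero in $H(\Delta)$, the map $S_i\to\Hb^i(\Delta)\oplus\Hb^i(\Sigma)$ is surjective for $i>0$. Taking $i=q$ and $i=d-q$, we see that it identifies $\Hb^q(\Delta')$ with $\Hb^q(\Delta)\oplus\Hb^q(\Sigma)$, and that the Hodge--Riemann form of $\Delta'$ is the orthogonal sum of those of $\Delta$ and $\Sigma$. Therefore
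\[
D_q(\Delta')=D_q(\Delta)\,D_q(\Sigma).
\]
As $F$ is a non-face of $\Delta'$, the left side is nonzero and has even order along $[F]$. So $D_q(\Delta)$ is nonzero and has odd order along $[F]$.
\end{proof}

\section{Further discussion}\label{sec:discussion}

\begin{remark}
Section~\ref{sec:middle} determines more than $D_m$. If $W$ is a complement to $E_m^\perp$ in $E_m$, then $E$ is the orthogonal sum of $W\cong\Hb^m(\Delta)$ and $W^\perp$. The form vanishes on $E_m^\perp$, which is a subspace of $W^\perp$ of half its dimension. So, in the Witt ring of symmetric bilinear forms over $K$, the class of $\Hb^m(\Delta)$ is that of the diagonal form with entries $w_F$. This may be compared with the signature formula for multi-fans of Hattori and Masuda \cite{HM}.
\end{remark}

\begin{example}
Let $\Delta$ be the polygon with vertices $1,\dotsc,n$ in cyclic order, oriented so that $\{1,n\}$ is the only edge with sign $-1$. Put $t_j=a_{2,j}/a_{1,j}$. The edge from $j$ to $j+1$ (modulo $n$) has weight $t_j-t_{j+1}$. The weights sum to zero, and $E_1^\perp$ is the line of constant functions. Here $m=1$, $f=n$, and $p=n-2$, so Theorem~\ref{thm:main} gives
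\[
D_1=(-1)^n\,[\{1,n\}]\prod_{j=1}^{n-1}[\{j,j+1\}].
\]
\end{example}

\end{document}
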